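\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[capitalise]{cleveref}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{{\mathbb{E}}}
\newcommand{\intr}{{\rm int}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[An elementary bound for Hadwiger's covering problem]{An elementary proof of the bound $14$ for Hadwiger's covering problem in $\mathbb{E}^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Illumination problem, covering by smaller homothetic copies, convex body, circumscribed parallelepiped, extreme point}

\subjclass[2020]{Primary 52A15; Secondary 52A37, 52C17}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Prymak's theorem that $14$ smaller homothetic copies suffice to cover any $3$-dimensional convex body. A suitable choice of circumscribed parallelepiped reduces the problem to covering the edges of a cube and three further points by small boxes, which is done by hand. The proof uses no computer, no integration and no approximation by polytopes.
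\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a convex body in $\E^n$, that is, a compact convex set whose interior $\intr(K)$ is non-empty. For $A,B\subset\E^n$, write $C(A,B)$ for the least $m$ such that $A$ lies in a union of $m$ translates of $B$. Hadwiger's problem~\cite{Ha} is to find the maximum $H_n$ of $C(K,\intr(K))$ over all $K$. The same number arises when $K$ is covered by its smaller homothetic copies, or when its boundary is illuminated from outside. The cube shows that $H_n\ge2^n$, and equality is conjectured. Levi~\cite{Le} settled the planar case. We refer to~\cite{Be} for a survey and to~\cite{Go} for recent progress in high dimensions.

In three dimensions, Lassak obtained $H_3\le34$ in~\cite{La} and $H_3\le20$ in~\cite{La2}, and Papadoperakis~\cite{Pa} obtained $H_3\le16$. Prymak~\cite{Pr} lowered the bound to $14$ by verifying on a computer that $4660035$ linear programs are feasible. Our purpose is to give a simple proof of his result.

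\begin{theorem}\label{thm:main}
Every convex body $K\subset\E^3$ satisfies $C(K,\intr(K))\le14$.
\end{theorem}

Recently Aiger, Har-Peled and \v{Z}u\v{z}i\'c~\cite{AHZ} proved the sharp result $H_3=8$, which we do not recover, by finding a short shadow boundary on $K$. They use the Ewald--Larman--Rogers theorem~\cite{ELR} on the directions of boundary segments, John's theorem and a mean width inequality, an integral formula for the lengths of shadow boundaries of a polytope, and a passage to the limit from polytopes to general bodies. If only \cref{thm:main} is wanted, a cruder mean width estimate suffices in their argument, but the theorem of~\cite{ELR}, the averaging and the limit remain. We need none of these tools. Besides compactness and connectedness, we use only the separation theorem and the fact that a linear function on a compact convex set attains its maximum at an extreme point.

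Our framework, like that of~\cite{Pr}, is due to Papadoperakis~\cite{Pa}. He encloses $K$ in a parallelepiped of least volume, and shows that it is enough to cover the edges of this parallelepiped and six contact points by certain boxes. With six points, $16$ boxes may be necessary, as noted in~\cite{Pr-Sh}; in~\cite{Pr} the boxes are therefore replaced by larger and more complicated polytopes. We keep the boxes and discard three of the points. A contact point needs separate attention only if $K$ has a sharp tip there. If both contact points on a pair of opposite faces are such tips, then the two faces can be tilted about them without changing the volume. In an extreme position, at most one tip in each pair survives. Tilting of this kind is known from algorithms for enclosing a polytope in a smallest parallelepiped, see~\cite{VW}. What we add is its use in the covering problem, together with a covering for the three remaining points.

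\Cref{sec:red} contains the reduction, including proofs of everything we borrow from~\cite{Pa}. The $14$ boxes are constructed in \cref{sec:cover}.

\section{Normalization and reduction to covering by boxes}\label{sec:red}

Let $e_1,e_2,e_3$ be the standard basis and $|\cdot|$ the Euclidean norm. The cube $Q=[0,1]^3$ has the faces $F_{ij}=\{x\in Q:x_i=j\}$, where $i=1,2,3$ and $j=0,1$. The union of its twelve edges is denoted by $E$. For a convex body $K\subset\E^3$ put
\[
w_K(u)=\max_{x,y\in K}\ip{u}{x-y},\qquad B_K=\{u\in\E^3:w_K(u)\le1\}.
\]
Thus $w_K$ is the support function of $K-K$. It is a norm, and $B_K$ is its unit ball.

Part (i) of the first lemma is Auerbach's classical lemma in the form used in~\cite[Lemma~3]{Pa}. Part (ii) is the additional requirement that will remove three contact points.

\begin{lemma}\label{lem:position}
Every convex body in $\E^3$ is affinely equivalent to a body $K\subset Q$ such that for $i=1,2,3$:\\
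(i) $K$ contains points $q_{i0}\in F_{i0}$ and $q_{i1}\in F_{i1}$ with $q_{i1}-q_{i0}=e_i$;\\
(ii) $e_i$ is an extreme point of $B_K$.
\end{lemma}

\begin{proof}
Given $K$, choose $u_1,u_2,u_3\in B_K$ maximizing $\det(u_1,u_2,u_3)$; the maximum is positive. The determinant is linear in each argument, so, replacing the vectors one at a time, we can make all three of them extreme points of $B_K$. Let $A$ be the matrix with rows $u_1,u_2,u_3$. Since $w_{AK}(u)=w_K(A^Tu)$, the map $A^T$ takes $B_{AK}$ onto $B_K$, and it takes $e_i$ to $u_i$. Passing to $AK$, we may therefore assume that $u_i=e_i$. Then (ii) holds. In particular $w_K(e_i)=1$, so $K\subset Q$ after a translation.

By maximality and homogeneity,
\[
\ip{u}{e_1}=\det(u,e_2,e_3)\le w_K(u)\quad\text{for all }u\in\E^3.
\]
The separation theorem now gives $e_1\in K-K$, and likewise $e_2,e_3\in K-K$. Two points of $Q$ with difference $e_i$ must lie on the faces $F_{i0}$ and $F_{i1}$, which proves (i).
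\end{proof}

Since $C(K,\intr(K))$ is affinely invariant, we fix from now on $K$ and $q_{ij}$ as in \cref{lem:position}. By a \emph{brick} we mean a translate of an open box
\[
(0,\delta_1)\times(0,\delta_2)\times(0,\delta_3),\qquad \delta_i>0,\quad \delta_1+\delta_2+\delta_3=1.
\]
By convexity, $K$ contains $\sum_i\delta_i[q_{i0},q_{i1}]$, which is a translate of the closure of this box. Hence
\begin{equation}\label{eqn:brick}
\text{every brick is contained in a translate of }\intr(K).
\end{equation}

For $x\in K$, let $S(x)$ be the closure of the set
\[
\{x+t(x-z):z\in K,\ t\ge0\}.
\]
This is a closed cone with apex $x$, pointing away from $K$. The next lemma is a version of the shadow argument of~\cite{Pa}.

\begin{lemma}\label{lem:shadow}
If a set $X\subset\E^3$ meets $S(x)$ for every $x\in K$, then
\[
C(K,\intr(K))\le C(X,\intr(K)).
\]
\end{lemma}

\begin{proof}
Suppose that the sets $a_k+\intr(K)$, $1\le k\le m$, cover $X$, and let $x\in K$. One of these sets meets $S(x)$ and, being open, contains a point $y=x+t(x-z)$ with $z\in K$ and $t\ge0$. For this $k$ and $\eps=1/(1+t)$,
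\[
x-\eps a_k=\eps(y-a_k)+(1-\eps)z\in\intr(K).
\]
Thus $K$ is the union of its relatively open subsets
\[
U_\eps=K\cap\bigcup_{k=1}^m\bigl(\eps a_k+\intr(K)\bigr),\qquad \eps>0.
\]
These subsets grow as $\eps$ decreases, because $x\in K$ and $x-\eps a_k\in\intr(K)$ imply $x-\eps'a_k\in\intr(K)$ for $0<\eps'<\eps$. By compactness, $K=U_\eps$ for some $\eps$.
\end{proof}

We come to the main step.

\begin{lemma}\label{lem:three}
There are points $p_i\in\{q_{i0},q_{i1}\}$, $i=1,2,3$, such that $E\cup\{p_1,p_2,p_3\}$ meets $S(x)$ for every $x\in K$.
\end{lemma}

\begin{proof}
Call $x\in K$ a \emph{tip} if $S(x)\cap E=\emptyset$. Since $x\in S(x)$, it suffices to show that every tip is one of the points $q_{ij}$, and that $q_{i0}$ and $q_{i1}$ are never both tips.

Let $x$ be a tip, and suppose first that $x\in\intr(Q)$. For $z\in K\setminus\{x\}$, consider the point at which the ray from $x$ in the direction $x-z$ leaves $Q$. This point depends continuously on $z$ and never lies in $E$. As $K\setminus\{x\}$ is connected, all these rays leave $Q$ through the same face $F_{ij}$. But the ray corresponding to $z=q_{ij}$ moves away from the plane of $F_{ij}$, a contradiction.

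So $x$ lies in some face $F_{ij}$. Every ray from $x$ parallel to this face meets $E$, and hence is not contained in $S(x)$. The unit vectors of the closed cone $S(x)-x$ therefore form a compact set on which the $i$-th coordinate does not vanish. Consequently, there is $c>0$ such that
\begin{equation}\label{eqn:tip}
|z_i-x_i|\ge c\,|z-x|\quad\text{for all }z\in K.
\end{equation}
Taking $z=q_{ij}$, we get $x=q_{ij}$.

Finally, suppose that $q_{i0}$ and $q_{i1}$ are both tips. Choose $c>0$ so that \eqref{eqn:tip} holds for both, and take a vector $v\perp e_i$ with $|v|=c$. For every $z\in K$,
\begin{align*}
\ip{e_i\pm v}{z-q_{i0}}&\ge z_i-c\,|z-q_{i0}|\ge0,\\
\ip{e_i\pm v}{q_{i1}-z}&\ge 1-z_i-c\,|z-q_{i1}|\ge0.
\end{align*}
Hence $w_K(e_i\pm v)=\ip{e_i\pm v}{q_{i1}-q_{i0}}=1$. Thus $e_i$ is the midpoint of the two distinct points $e_i\pm v$ of $B_K$, contrary to \cref{lem:position}~(ii).
\end{proof}

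\section{Construction of the covering}\label{sec:cover}

It remains to cover $E$ and three points by $14$ bricks. Call a set \emph{short} if it is a connected union of finitely many closed segments, each parallel to a coordinate axis, of total length less than $1$. The projections of a short set to the three axes are closed intervals whose lengths add up to less than $1$. Hence every short set lies in a brick.

By a \emph{tour} we mean the closed polygon of length $8$ that visits the vertices of $Q$ in the cyclic order
\[
000,\quad 100,\quad 110,\quad 010,\quad 011,\quad 111,\quad 101,\quad 001,
\]
or any image of it under a symmetry of $Q$. The displayed polygon consists of the four edges parallel to $e_1$, two opposite edges of $F_{10}$, and two opposite edges of $F_{11}$. So a tour contains two opposite edges of every face, and each boundary point of $Q$ can be joined to it by an axis-parallel segment of length at most $\frac12$. Since the symmetries of $Q$ act transitively on the edges, any given edge belongs to some tour and is omitted by some other tour.

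\begin{lemma}\label{lem:tour}
Let $\Gamma$ be a tour, and let $J_1,J_2$ be axis-parallel segments, possibly degenerate, each attached to $\Gamma$ at an endpoint. If their total length $h$ is less than $1$, then $\Gamma\cup J_1\cup J_2$ can be covered by $9$ bricks.
\end{lemma}

\begin{proof}
Walk around $\Gamma$ periodically at unit speed, pausing at the point where $J_k$ is attached for a time equal to the length of $J_k$, $k=1,2$. (If the two points coincide, one pause follows the other.) The period is $8+h=9\ell$, where $h<\ell<1$. Modulo $\ell$, the pauses occupy two closed intervals of total length $h<\ell$. So there is $s$ such that none of the moments $s,s+\ell,\dots,s+9\ell$ belongs to a pause. These moments divide one period into nine stages, and each of its two pauses lies within a single stage. The arc traversed during a stage, together with those $J_k$ whose pauses occur in that stage, is connected and has total length at most $\ell<1$. We have written $\Gamma\cup J_1\cup J_2$ as a union of nine short sets.
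\end{proof}

\begin{proposition}\label{prop:cover}
If $p_i\in F_{i0}\cup F_{i1}$ for $i=1,2,3$, then $E\cup\{p_1,p_2,p_3\}$ can be covered by $14$ bricks.
\end{proposition}

\begin{proof}
Bricks are open, so bricks covering a tour also cover a neighborhood of every vertex of $Q$ (compare~\cite[Section~3]{Pr-Sh}). What is left of each of the four other edges then lies in a closed subsegment of length less than $1$ centered at the midpoint of that edge. We call these four short sets the \emph{remainders}.

Suppose first that one of $p_1,p_2$, say $p_1$, is not the center of its face. Then $p_1$ is at distance less than $\frac12$ from an edge of that face. Take a tour $\Gamma$ containing this edge. The points $p_1$ and $p_2$ can be joined to $\Gamma$ by axis-parallel segments of total length less than $1$, so $9$ bricks cover $\Gamma\cup\{p_1,p_2\}$ by \cref{lem:tour}. Four more bricks cover the remainders, and one more covers $p_3$.

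Now suppose that $p_1$ and $p_2$ are the centers of their faces. These two faces share an edge; let $b$ be its midpoint, and take a tour $\Gamma$ omitting this edge. By \cref{lem:tour} with one segment degenerate, $9$ bricks cover $\Gamma\cup\{p_3\}$. The point $b$ splits the remainder of the shared edge into two halves, each of length less than $\frac12$. Attach $[b,p_1]$ to one half and $[b,p_2]$ to the other. Both attached segments are axis-parallel and have length $\frac12$, so we obtain two short sets. They take two bricks, and the other three remainders take three.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
Let $X=E\cup\{p_1,p_2,p_3\}$ be the set given by \cref{lem:three}. By \cref{prop:cover} and~\eqref{eqn:brick}, we have $C(X,\intr(K))\le14$. \Cref{lem:shadow} now yields $C(K,\intr(K))\le14$.
\end{proof}

\begin{remark}
The proofs in \cref{sec:red} work unchanged in $\E^n$ for every $n\ge3$, with $E$ the union of the $(n-2)$-dimensional faces of $[0,1]^n$. They leave $n$ contact points to be covered, instead of the $2n$ in~\cite{Pr-Sh}. For $n=4$, Prymak and Shepelska~\cite[Section~4]{Pr-Sh} cover $E$ by $89$ axis-parallel boxes, each with side lengths adding up to less than $1$. Hence their bound $H_4\le96$ improves to $H_4\le89+4=93$.
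\end{remark}

\begin{thebibliography}{99}

\bibitem{AHZ} D.~Aiger, S.~Har-Peled and G.~\v{Z}u\v{z}i\'c, \emph{Hadwiger's covering conjecture in three dimensions}, preprint (2026), arXiv:2611.32334.

\bibitem{Be} K.~Bezdek and M.~A.~Khan, \emph{The geometry of homothetic covering and illumination}, in: Discrete Geometry and Symmetry, Springer, Cham, 2018, 1--30.

\bibitem{ELR} G.~Ewald, D.~G.~Larman and C.~A.~Rogers, \emph{The directions of the line segments and of the $r$-dimensional balls on the boundary of a convex body in Euclidean space}, Mathematika \textbf{17} (1970), 1--20.

\bibitem{Go} Y.~Gorodzha, \emph{Fractional illumination and the optimal exponential rate in Hadwiger's covering conjecture}, preprint (2026), arXiv:2609.23913.

\bibitem{Ha} H.~Hadwiger, \emph{Ungel\"oste Probleme Nr.~20}, Elem. Math. \textbf{12} (1957), 121.

\bibitem{La} M.~Lassak, \emph{Covering the boundary of a convex set by tiles}, Proc. Amer. Math. Soc. \textbf{104} (1988), 269--272.

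\bibitem{La2} M.~Lassak, \emph{Covering a three-dimensional convex body by smaller homothetic copies}, Beitr\"age Algebra Geom. \textbf{39} (1998), 259--262.

\bibitem{Le} F.~W.~Levi, \emph{\"Uberdeckung eines Eibereiches durch Parallelverschiebung seines offenen Kerns}, Arch. Math. \textbf{6} (1955), 369--370.

\bibitem{Pa} I.~Papadoperakis, \emph{An estimate for the problem of illumination of the boundary of a convex body in $E^3$}, Geom. Dedicata \textbf{75} (1999), 275--285.

\bibitem{Pr} A.~Prymak, \emph{A new bound for Hadwiger's covering problem in $\mathbb{E}^3$}, SIAM J. Discrete Math. \textbf{37} (2023), 17--24; arXiv:2112.10698.

\bibitem{Pr-Sh} A.~Prymak and V.~Shepelska, \emph{On the Hadwiger covering problem in low dimensions}, J. Geom. \textbf{111} (2020), Paper No.~42; arXiv:1811.08962.

\bibitem{VW} F.~Vivien and N.~Wicker, \emph{Minimal enclosing parallelepiped in 3D}, Comput. Geom. \textbf{29} (2004), 177--190.

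\end{thebibliography}

\end{document}
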